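\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\begin{document}
\title{The Sum Capacity of the Gaussian Multiple Access Channel with Strictly Causal Common State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user Gaussian multiple access channel without feedback is studied. All encoders learn an additive Gaussian state of variance $Q$ strictly causally, and the receiver has further noise of variance $N$. The sum capacity is determined for all powers and variances, together with the exact trade-off between the private sum rate, a common rate, and the information that the receiver obtains about the state. State information increases the sum capacity if and only if $N<(K-1)Q$. In that case, for equal powers with total $P$, the sum capacity is
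\[
\frac12\log\Bigg(1+\frac{KP}{\big(\sqrt Q+\sqrt{(K-1)N}\big)^2}\Bigg).
\]
For degraded message sets the whole capacity region follows. The optimal scheme uses no quantized state description. The encoders form a linear combination of the past state and their past inputs over the air, and new data are dirty paper coded against it. The converse rests on an entropy inequality that is proved by following a parabolic path of Gaussian perturbations.
\end{abstract}

\begin{IEEEkeywords}
Joint state and message communications, multiple access channel, sum capacity, strictly causal state information, Fisher information.
\end{IEEEkeywords}

\section{Introduction}

In joint state and message communications, an encoder that learns the channel state with a delay can pass this knowledge on to the receiver. With a single user this improves state estimation but not the data rate, and the trade-off between the two is known \cite{ckm,bl}. On a multiple access channel (MAC), the same knowledge can also improve the data rates. Encoders that observe a common state can send it coherently, although their messages are independent. How much this is worth depends on what they should send.

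Lapidoth and Steinberg \cite{ls1} discovered the effect. They gave inner and outer bounds and solved the Gaussian MAC in which the state is the entire noise, for which they also found a scheme of Schalkwijk--Kailath type. Independent states at the encoders are treated in \cite{ls2,lsy}, and degraded message sets in \cite{zs}. Li, Chen, Andrei, Djuhera, M\"onich and Boche \cite{src} added noisy state observations, feedback and state estimation, derived an achievable region by simultaneous decoding, and asked for scenarios, such as Gaussian ones, in which the optimal region can be found. Lapidoth and Ni \cite{ln} recently solved the discrete problem with causal state information when the state must be recovered almost losslessly. To our knowledge, the Gaussian sum capacity has remained unknown whenever the encoders miss part of the noise, which is the case as soon as their observation is noisy.

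The general inner bounds in these works use block Markov coding with digital descriptions. A description depends either on the state alone, and can then be sent cooperatively \cite{ls1}, or on the state and one user's codeword, and is then sent by that user \cite{lsy,note,src}.

We solve the Gaussian sum capacity problem with a description that has both features. It depends on the state and on all inputs, yet its state component is sent coherently. This is possible because the description is analog, so that the channel itself adds its components. It is chosen to be uncorrelated with the previous output. New data are dirty paper coded \cite{costa,esz} against it, as in hybrid digital-analog source transmission \cite{wnc}. If the received signal has power $E$, of which $p$ depends on the private messages, the effective signal-to-noise ratio is
\begin{equation}\label{eq:gamma}
\gamma(p,E)\triangleq\Big(\frac Np+\frac QE\Big)^{-1}.
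\end{equation}
Thus the noise is measured against the private power, and the state against the whole power.

Our main result is that \eqref{eq:gamma} cannot be improved. The converse starts from an expansion that El Gamal, Gohari and Nair \cite{egn} used for the relay channel, with the state in place of the relay's observation. They evaluated their bound by the rotation method of \cite{gn}. We prove the inequality needed here directly, which gives the closed form and requires no separate treatment of time sharing. The result covers any number of users, unequal powers, a common message, and state information at the receiver measured as in \cite{ksc}. It does not give the whole region of individual rates when two or more users have private messages.

\section{Notation and Preliminaries}

Logarithms are natural unless rates are quoted in bits. We write $\Cg(x)=\frac12\log(1+x)$, $[K]=\{1,\dots,K\}$, $S^i=(S_1,\dots,S_i)$ and $Y_i^n=(Y_i,\dots,Y_n)$. The power of a random vector $X\in\mathbb R^\ell$ is $\Ex\|X\|^2/\ell$. We put $\gamma(0,E)=0$, which makes $\gamma$ continuous on $0\le p\le E$.

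The first lemma collects known facts.

\begin{lemma}[\cite{stam,pv}]\label{lem:fisher}
Let $S,X$ have finite second moments, and let $Z\sim\calN(0,1)$ be independent of $(S,X,V)$. For $\sigma>0$ put $Y=S+tX+\sqrt\sigma Z$ and $\xi=\Ex[Z|V,Y]/\sqrt\sigma$.
\begin{enumerate}
\item $h(Y|V)$ is continuously differentiable in $(t,\sigma)$, with
\[
\partial_t h(Y|V)=\Ex[\xi X],\qquad \partial_\sigma h(Y|V)=\tfrac12\Ex[\xi^2].
\]
\item Let $J(\sigma)=\Ex[\xi^2]$ at $t=0$. Then $1/J(\sigma)-\sigma$ is nondecreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
For each value $v$ of $V$, part 1 is the gradient formula for mutual information in a linear Gaussian channel \cite{pv}, which includes de Bruijn's identity. The derivatives are bounded by $(\Ex[X^2|V=v]/\sigma)^{1/2}$ and $1/(2\sigma)$, so they may be averaged over $v$.

Part 2 is Stam's inequality with conditioning. Add independent noise $\sqrt\delta Z'$ to $Y$. For every $\theta$, the new $\xi$ is a conditional expectation of $\theta\xi+(1-\theta)Z'/\sqrt\delta$. Hence $J(\sigma+\delta)\le\theta^2J(\sigma)+(1-\theta)^2/\delta$, and minimizing over $\theta$ gives $1/J(\sigma+\delta)\ge1/J(\sigma)+\delta$.
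\end{proof}

The next inequality is the core of the converse. The variables $X$ and $S$ may be arbitrarily dependent given $V$.

\begin{lemma}\label{lem:key}
Let $Q,N>0$ and $E>p>0$. Let $V$ and $X$ be functions of a random vector $V'$, and suppose that
\[
S\sim\calN(0,Q),\qquad \Ex[XS]=0,\qquad \Ex[X^2]\le p.
\]
Let $W\sim\calN(0,N)$ be independent of $(V',S)$. Define
\[
a=h(X+S+W|V)-h(S|V),\qquad b=h(S+W|V')-h(S|V'),
\]
where all four entropies are finite. If $a\le\frac12\log\frac{E+Q+N}{Q}$, then $a-b\le\Cg(\gamma(p,E))$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

We also use the following fact on lattices \cite{zf}. For a lattice $\Lambda\subset\mathbb R^\ell$ with Voronoi cell $\calV$, let $\mathsf G(\Lambda)$ be the power of a uniform point of $\calV$ divided by $\mathrm{vol}(\calV)^{2/\ell}$. This number is invariant under scaling, and there are lattices with $2\pi e\,\mathsf G(\Lambda)\to1$ as $\ell\to\infty$.

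\section{Gaussian Multiple Access Channel}

\subsection{Channel Model}

The channel has $K\ge2$ inputs and the output
\begin{equation}\label{eq:channel}
Y_i=\sum_{k=1}^K X_{k,i}+S_i+W_i,
\end{equation}
where $S_i\sim\calN(0,Q)$ and $W_i\sim\calN(0,N)$ are independent i.i.d.\ sequences with $Q,N>0$. All encoders know a common message $M_0$. Each encoder in a nonempty set $\calA\subseteq[K]$ also has a private message $M_k$, and $M_k$ is constant for $k\notin\calA$. The messages are uniform and independent of each other and of $(S^n,W^n)$. We write $M=(M_0,\dots,M_K)$. A code consists of:
\begin{enumerate}
\item encoders $X_{k,i}=f_{k,i}(M_0,M_k,S^{i-1})$ with $\frac1n\sum_i\Ex[X_{k,i}^2]\le P_k$, where $P_k>0$;
\item a decoder that estimates $M$ from $Y^n$.
\end{enumerate}
There is no output feedback. The total power is $P=\sum_kP_k$.

\begin{definition}
A nonnegative triple $(R_0,R,\Delta)$ is achievable if there is a sequence of codes with common rate $R_0$, private rates summing to $R$, vanishing average error probability, and
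\[
\liminf_{n\to\infty}\tfrac1nI(S^n;Y^n)\ge\Delta.
\]
The closure of the set of achievable triples is $\calC_\calA$. The sum capacity $C_{\mathrm{sum}}$ is the largest $R$ with $(0,R,0)\in\calC_{[K]}$.
\end{definition}

\subsection{Main Results}

Let $\calU_\calA$ be the set of vectors $u$ with $0\le u_k\le P_k$ for all $k$ and $u_k=P_k$ for $k\notin\calA$. The entry $u_k$ is the power that Encoder $k$ spends coherently. The private power and the total received power are
\begin{equation}
p(u)=\sum_k(P_k-u_k),\qquad
T(u)=p(u)+\Big(\sum_k\sqrt{u_k}\Big)^2=P+\sum_{k\ne l}\sqrt{u_ku_l}.
\end{equation}
Raising entries of $u$ lowers $p(u)$ and does not lower $T(u)$.

Let $\calR_\calA$ contain all nonnegative triples such that
\begin{align}
R_0&\le\Cg\Big(\frac{T(u)-E}{E+Q+N}\Big),\label{eq:r0}\\
R&\le\Cg\big(\gamma(p(u),E)\big),\label{eq:r}\\
R+\Delta&\le\Cg\Big(\frac{E+Q}{N}\Big)\label{eq:delta}
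\end{align}
for some $u\in\calU_\calA$ and some $E\in[p(u),T(u)]$. This set is compact. The parameter $E$ is the received power that remains after the common message has been removed.

\begin{theorem}\label{thm:main}
For all parameters of the channel \eqref{eq:channel}, $\calC_\calA=\calR_\calA$.
\end{theorem}
\begin{proof}
The converse is in Appendix~\ref{app:conv} and achievability in Appendix~\ref{app:ach}. We outline the scheme here.

Apart from the common codeword, the sum of the inputs in block $j$ is
\[
X_j=F_j+\varphi\Big(\frac EQS_{j-1}-X_{j-1}\Big),
\]
where $F_j$ carries new data. By linearity, $X_j$ splits into a function of past states, which all encoders send coherently, and a function of $F_1,\dots,F_j$, which the owner of the data sends. The receiver applies a first-order filter backward in time. This turns each block into a dirty paper channel with signal-to-noise ratio $\gamma(p,E)$. The users in $\calA$ take turns as owner of the data.
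\end{proof}

\begin{theorem}\label{thm:sum}
The sum capacity is
\begin{equation}\label{eq:sum}
C_{\mathrm{sum}}=\max_{\nu\ge0}\ \Cg\big(\gamma(p(u),T(u))\big),\qquad u_k=\min\{P_k,\nu\}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item $C_{\mathrm{sum}}$ exceeds $\Cg(P/(Q+N))$, the sum capacity without state information, if and only if $N<(K-1)Q$.
\item Let $N<(K-1)Q$ and
\[
p^*=\frac{KP\sqrt N}{\sqrt{K-1}\,\big(\sqrt Q+\sqrt{(K-1)N}\big)}.
\]
If $\min_kP_k\ge(P-p^*)/K$, which always holds for equal powers, then
\begin{equation}\label{eq:closed}
C_{\mathrm{sum}}=\Cg\Bigg(\frac{KP}{\big(\sqrt Q+\sqrt{(K-1)N}\big)^2}\Bigg).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\gamma$ increases in $E$, we take $E=T(u)$ in Theorem~\ref{thm:main}. For fixed $\sum_ku_k$, concavity of the square root shows that $T(u)$ is largest when $u_k=\min\{P_k,\nu\}$. This gives \eqref{eq:sum}.

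By the Cauchy--Schwarz inequality, $T(u)\le KP-(K-1)p(u)$, with equality when all $u_k$ are equal. Hence $1/\gamma\ge\Phi(p(u))$, with equality in the same case, where
\[
\Phi(p)=\frac Np+\frac{Q}{KP-(K-1)p},\qquad 0<p\le P.
\]
The function $\Phi$ is convex, with $\Phi(P)=(Q+N)/P$ and $\Phi'(P)=((K-1)Q-N)/P^2$. If $N\ge(K-1)Q$, its minimum is at $p=P$. Otherwise small equal entries $u_k$ give a strict gain. In that case the minimum is at $p^*<P$ and equals $(\sqrt Q+\sqrt{(K-1)N})^2/(KP)$. The choice $u_k=(P-p^*)/K$ attains it whenever this choice is feasible.
\end{proof}

\begin{remark}
As $N\to0$, \eqref{eq:closed} tends to the full-cooperation value $\Cg(KP/Q)$, in agreement with \cite{ls1}. As $K\to\infty$ with equal powers and fixed $P$, it tends to $\Cg(P/N)$. Many users with delayed state information can therefore remove the whole loss caused by the state.
\end{remark}

\begin{remark}\label{rem:subset}
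Suppose that all users have private messages. For every nonempty $\calA$, the largest achievable value of $\sum_{k\in\calA}R_k$ is $\max_{u\in\calU_\calA}\Cg(\gamma(p(u),T(u)))$. For the converse, reveal the other messages to all encoders and regard them as part of $M_0$.
\end{remark}

\begin{remark}
If the receiver estimates $S^n$ with mean squared error $D$, then $\frac1nI(S^n;Y^n)\ge\frac12\log(Q/D)$. Theorem~\ref{thm:main} thus gives an outer bound on the quadratic capacity-distortion region. We do not claim that this bound is tight.
\end{remark}

\subsection{Examples}

\subsubsection{Degraded Message Sets}
Let $K=2$ and $\calA=\{1\}$. This is the Gaussian case of the cooperative MAC of \cite{zs} with delayed state information at both encoders. There is one private message, so Theorem~\ref{thm:main} with $u_1=\varrho^2P_1$ gives the whole region.

\begin{prop}
The capacity region consists of the nonnegative pairs with
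\[
R_0\le\Cg\Big(\frac{T-E}{E+Q+N}\Big),\qquad R_1\le\Cg(\gamma(p,E))
\]
for some $\varrho\in[0,1]$ and $E\in[p,T]$, where $p=(1-\varrho^2)P_1$ and $T=P_1+P_2+2\varrho\sqrt{P_1P_2}$.
\end{prop}

\subsubsection{Noisy State Observation}
In the quadratic-Gaussian MAC of \cite{src}, both encoders observe $S_T=S+W_T$ with independent $W_T\sim\calN(0,N_T)$. Consider this channel without feedback. Put $S'=\Ex[S|S_T]$ and $W'=W+S-S'$. Since $W'$ is independent of $S_T$, this is the model \eqref{eq:channel} with variances
\[
Q'=\frac{Q^2}{Q+N_T},\qquad N'=N+\frac{QN_T}{Q+N_T},
\]
and $\Delta$ measures information about $S_T$. By Theorem~\ref{thm:sum}, the observation increases the two-user sum capacity exactly when
\[
N_T<Q\,\frac{Q-N}{Q+N}.
\]
For the values $P_1=P_2=5$, $Q=N=1$ and $N_T=0.3$ used in \cite{src}, it does not. By Remark~\ref{rem:subset}, it still raises the largest individual rate from $0.904$ to $1.025$ bits.

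\subsubsection{Comparison with Digital Descriptions}
Let $K=2$ and $Q>N$. The region given in \cite{src} for the case without feedback uses independent inputs, and its sum rate is at most $I(X_1,X_2;Y)\le\Cg(P/(Q+N))$. It is therefore strictly suboptimal.

The cooperative inner bound \cite[Theorem~1]{note} requires
\[
R\le I(X_1,X_2;Y|U,V),\qquad R\le I(X_1,X_2,V;Y)-I(V;S).
\]
Take jointly Gaussian variables with private power $p$, received power $T$ and $\mathrm{Var}[S|V]=q$. The first bound decreases in $q$, the second increases, and they meet at $q=Q(p+N)/(T+N)$. The resulting signal-to-noise ratio is
\[
\Big(\frac Np+\frac QT\cdot\frac{1+N/p}{1+N/T}\Big)^{-1}.
\]
This is below $\gamma(p,T)$ if $T>p$, and at most $P/(Q+N)$ if $T=p$. So this Gaussian evaluation is also strictly suboptimal. For $P_1=P_2=5$, $Q=9$ and $N=1$, the sum rates in bits are as follows.
\begin{center}
\begin{tabular}{lc}
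No state information & $0.500$\\
Cooperative Gaussian quantization & $0.554$\\
Sum capacity & $0.585$\\
Full cooperation & $0.792$
\end{tabular}
\end{center}

\section{Conclusion}

For the Gaussian MAC with strictly causal common state information, we determined the sum capacity and its trade-off with a common message and with state information at the receiver. The optimum is attained by an analog description of the state and the inputs together. Three questions remain open. The first is the rest of the boundary when several users have private messages. The second is the exact trade-off under squared error, for which the entropy of the estimation error gives only a bound. The third is the case in which the encoders have different observations.

\appendices

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

We connect $S$ to $X+S+W$ by a path and bound the derivative of the conditional entropy along it.

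\subsection{The Path}
Define
\[
\rho=\frac pE\in(0,1),\qquad m=N+\rho Q,\qquad g=\frac{E+m}{Q(1-\rho)},\qquad q=\rho Q+\frac mg.
\]
Then $\gamma(p,E)=p/m$, and substitution gives
\begin{equation}\label{eq:ids}
\begin{aligned}
g(Q-q)&=E, &\qquad (1+g)(1-\rho)&=\frac{E+Q+N}{Q},\\
(1+g)(q-\rho Q)&=q+N, & \frac{(1-\rho)q}{q-\rho Q}&=1+\frac pm.
\end{aligned}
\end{equation}
Put $a^*=\frac12\log\frac{E+Q+N}{Q}$ and $b^*=\frac12\log\frac{q+N}{q}$. By \eqref{eq:ids}, $a^*-b^*=\Cg(p/m)$. Since $a\le a^*$, the claim is immediate if $b>b^*$. Assume from now on that $b\le b^*$.

For $0\le t\le1$ let
\begin{equation}\label{eq:path}
\sigma(t)=(1+gt)(q-\rho Qt)-q=Nt+g\rho Q\,t(1-t).
\end{equation}
With $Z=W/\sqrt N$, set
\[
S_\sigma=S+\sqrt\sigma Z,\qquad Y_t=tX+S_{\sigma(t)},\qquad f(t)=h(Y_t|V).
\]
Thus $f(1)=h(X+S+W|V)$. As $t\downarrow0$, we have $Y_t\to S$ in mean square. Since $S$ is Gaussian, the maximum entropy bound gives $\limsup h(Y_t)\le h(S)$. Lower semicontinuity of mutual information gives $\liminf I(Y_t;V)\ge I(S;V)$. Therefore
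\begin{equation}\label{eq:start}
\limsup_{t\downarrow0}f(t)\le h(S|V).
\end{equation}

\subsection{A Differential Inequality}
Fix $t\in(0,1]$, write $\sigma=\sigma(t)$, and define
\[
\xi=\frac{\Ex[Z|V,Y_t]}{\sqrt\sigma},\qquad
\zeta=\frac{\Ex[Z|V',S_\sigma]}{\sqrt\sigma},\qquad
L=X+\rho S_\sigma.
\]
Let $x=\Ex[\xi X]$ and $J(\sigma)=\Ex[\zeta^2]$. Lemma~\ref{lem:fisher} gives
\begin{equation}\label{eq:fprime}
2f'(t)=2x+\sigma'(t)\Ex[\xi^2].
\end{equation}
The pair $(V,Y_t)$ is a function of $(V',S_\sigma)$. By the tower property,
\[
\Ex[\xi\zeta]=\Ex[\xi^2],\qquad \Ex[\xi Y_t]=\Ex[\zeta S_\sigma]=1,\qquad \Ex[\zeta X]=0.
\]
Together with $\Ex[XS]=0$, these relations give
\[
\Ex[\xi L]=\rho+(1-\rho t)x,\qquad \Ex[\zeta L]=\rho,\qquad \Ex[L^2]\le p+\rho^2(Q+\sigma).
\]
For any real $c$ and $\kappa$, expanding $\Ex[(\xi-c\zeta-\kappa L)^2]\ge0$ now yields
\begin{equation}\label{eq:square}
(2c-1)\Ex[\xi^2]+2\kappa(1-\rho t)x
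\le c^2J(\sigma)+\kappa^2\big(p+\rho^2(Q+\sigma)\big)-2\kappa\rho(1-c).
\end{equation}
We choose
\[
\Omega=gq+\rho Q,\qquad c=c(t)=\frac{g(q-\rho Qt)}{\Omega},\qquad \kappa=\frac1{\Omega(1-\rho t)}.
\]
Then
\begin{equation}\label{eq:c}
\Omega(1-c)=\rho Q(1+gt),\qquad \Omega(2c-1)=\sigma'(t),
\end{equation}
so by \eqref{eq:fprime} the left side of \eqref{eq:square} is $2f'(t)/\Omega$.

For the right side, \eqref{eq:ids} and \eqref{eq:path} give $Q+\sigma=Q(1+gt)(1-\rho t)-Et$. Hence
\[
p+\rho^2(Q+\sigma)=\rho(1-\rho t)\big(E+\Omega(1-c)\big).
\]
Also $E-\Omega(1-c)=gQ(1-\rho t)-\Omega$. Multiplied by $\Omega$, the last two terms of \eqref{eq:square} therefore sum to
\[
\frac{\rho\big(E-\Omega(1-c)\big)}{\Omega(1-\rho t)}=\frac{g\rho Q}{\Omega}-\frac{\rho}{1-\rho t}.
\]
In the first term write $J(\sigma)=1/(q+\sigma)+\psi(\sigma)$, and note that
\[
\frac{\Omega c^2}{q+\sigma}=\frac{gc}{1+gt}=\frac{g}{1+gt}-\frac{g\rho Q}{\Omega}.
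\]
We obtain
\begin{equation}\label{eq:diff}
2f'(t)\le\frac{d}{dt}\log\big[(1+gt)(1-\rho t)\big]+\Omega\,c(t)^2\psi(\sigma(t)).
\end{equation}

\subsection{Integration}
By Lemma~\ref{lem:fisher} and $h(S_\sigma|V')\ge h(S|V')$, we have $\int_0^NJ(\sigma)\,d\sigma\le2b$. So $\psi$ is integrable on $(0,N)$ and
\begin{equation}\label{eq:area}
\int_0^N\psi(\sigma)\,d\sigma\le2(b-b^*)\le0.
\end{equation}
The sign of $\psi(\sigma)$ is that of $q-(1/J(\sigma)-\sigma)$, which is nonincreasing by Lemma~\ref{lem:fisher}. This is a form of the single-crossing property of \cite{gwsv}. In view of \eqref{eq:area}, there is $\sigma_0\in[0,N)$ with $\psi\ge0$ on $(0,\sigma_0)$ and $\psi\le0$ on $(\sigma_0,\infty)$.

Let $t_1\le1$ be the first time at which $\sigma(t)=N$. The function $\sigma(t)$ is concave and $\sigma(1)=N$. On $[t_1,1]$ we thus have $\sigma(t)\ge N$, and the last term of \eqref{eq:diff} is nonpositive. On $[0,t_1)$ we have $\sigma'>0$, so \eqref{eq:c} gives $\frac12<c<1$ and
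\[
\Omega c^2\,dt=\omega(\sigma)\,d\sigma,\qquad \omega=\frac{c^2}{2c-1}\ge1.
\]
Here $c$ decreases in $t$, and $c^2/(2c-1)$ decreases in $c$ on $(\frac12,1)$. Hence $\omega$ increases in $\sigma$, and $(\omega(\sigma)-\omega(\sigma_0))\psi(\sigma)\le0$ on $(0,N)$. It follows that
\[
\int_0^1\Omega c^2\psi(\sigma(t))\,dt\le\int_0^N\omega\psi\,d\sigma
\le\omega(\sigma_0)\int_0^N\psi\,d\sigma\le2(b-b^*).
\]
The last step uses \eqref{eq:area} and $\omega(\sigma_0)\ge1$. Integrating \eqref{eq:diff} and using \eqref{eq:ids} and \eqref{eq:start}, we get $a\le a^*+b-b^*$. Thus $a-b\le a^*-b^*=\Cg(\gamma(p,E))$. \hfill$\square$

\section{Converse for Theorem~\ref{thm:main}}\label{app:conv}

We show that, for every code,
\begin{equation}\label{eq:triple}
\tfrac1n\big(I(M_0;Y^n),\ I(M;Y^n|M_0),\ I(S^n;Y^n)\big)\in\calR_\calA.
\end{equation}
The converse then follows from Fano's inequality, since $\calR_\calA$ is compact and is preserved when a coordinate is lowered to a nonnegative value.

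\subsection{Powers}
Define
\[
\bar X_{k,i}=\Ex[X_{k,i}|M_0,S^{i-1}],\qquad X_i=\sum_k(X_{k,i}-\bar X_{k,i}).
\]
Put $u_k=\frac1n\sum_i\Ex[\bar X_{k,i}^2]$ for $k\in\calA$. For $k\notin\calA$ we have $X_{k,i}=\bar X_{k,i}$, and we put $u_k=P_k$. The inputs at time $i$ are conditionally independent given $(M_0,S^{i-1})$. Therefore
\begin{equation}\label{eq:powers}
\frac1n\sum_i\Ex[X_i^2]\le p(u),\qquad
\frac1n\sum_i\Ex\Big[\Big(\sum_kX_{k,i}\Big)^2\Big]\le T(u),
\end{equation}
where the second bound applies Minkowski's inequality to $\sum_k\bar X_{k,i}$.

The pair $(S_i,W_i)$ is independent of $(M,S^{i-1},Y^{i-1})$, which determines the inputs at time $i$. Hence
\begin{equation}\label{eq:chain}
\frac n2\log2\pi e(Q+N)\le h(Y^n|M)\le h(Y^n|M_0)\le h(Y^n)\le\frac n2\log2\pi e(T(u)+Q+N).
\end{equation}
Define $E\in[0,T(u)]$ by $h(Y^n|M_0)=\frac n2\log2\pi e(E+Q+N)$. Then \eqref{eq:chain} gives \eqref{eq:r0} for the triple \eqref{eq:triple}. Since $S^n$ is independent of $M$,
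\[
I(M;Y^n|M_0)+I(S^n;Y^n)\le I(M,S^n;Y^n|M_0)=h(Y^n|M_0)-h(W^n),
\]
which is \eqref{eq:delta}.

If $E\le p(u)$, raise entries of $u$ until $p(u)=E$. This preserves \eqref{eq:r0} and \eqref{eq:delta}. By \eqref{eq:chain},
\[
\tfrac1nI(M;Y^n|M_0)\le\Cg\Big(\frac E{Q+N}\Big)=\Cg(\gamma(E,E)),
\]
so \eqref{eq:r} holds as well. It remains to prove \eqref{eq:r} when $E>p(u)$.

\subsection{The Private Sum Rate}
For $H=M_0$ and for $H=M$, telescoping as in \cite{egn} gives
\begin{align}
h(Y^n|H)-h(S^n)&=\sum_{i=1}^n\big[h(S^{i-1},Y_i^n|H)-h(S^i,Y_{i+1}^n|H)\big]\notag\\
&=\sum_{i=1}^n\big[h(Y_i|H,S^{i-1},Y_{i+1}^n)-h(S_i|H,S^{i-1},Y_{i+1}^n)\big].\label{eq:tele}
\end{align}
All terms are finite. Indeed, given $H$, the joint entropy of any collection of states and outputs is bounded above through their second moments. It is bounded below by the entropy of those states and of the noise samples in those outputs.

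Let $\tau$ be uniform on $[n]$ and independent of everything else. Set
\[
V=(\tau,M_0,S^{\tau-1},Y_{\tau+1}^n),\qquad V'=(V,M),\qquad (X,S,W)=(X_\tau,S_\tau,W_\tau).
\]
The hypotheses of Lemma~\ref{lem:key} hold:
\begin{itemize}
\item $X$ is a function of $V'$, and $\Ex[X^2]\le p(u)$ by \eqref{eq:powers}.
\item $S\sim\calN(0,Q)$ is independent of $X$, by strict causality.
\item $W$ is independent of $(V',S)$. Without feedback, $Y_{i+1}^n$ is a function of $(M,S^n,W_{i+1}^n)$.
\end{itemize}
Moreover, $Y_\tau$ differs from $X+S+W$ by $\sum_k\bar X_{k,\tau}$, which is a function of $V$. So \eqref{eq:tele} identifies the quantities of the lemma as
\[
a=\frac{h(Y^n|M_0)-h(S^n)}n=\frac12\log\frac{E+Q+N}{Q},\qquad
b=\frac{h(Y^n|M)-h(S^n)}n.
\]
The lemma gives $\frac1nI(M;Y^n|M_0)=a-b\le\Cg(\gamma(p(u),E))$. If $p(u)=0$, apply it with $p\downarrow0$. This proves \eqref{eq:triple}. \hfill$\square$

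\section{Achievability for Theorem~\ref{thm:main}}\label{app:ach}

For a triple in $\calR_\calA$, we may raise entries of $u$, keeping $E$ fixed, until \eqref{eq:r} is an equality. It therefore suffices to achieve the triples with equality in all of \eqref{eq:r0}--\eqref{eq:delta}. By continuity we may assume $p=p(u)>0$. Write $T=T(u)$ and define
\[
m=N+\frac{Qp}{E},\qquad \lambda=\frac{E^2}{E^2+Q(E-p)},\qquad \varphi=\sqrt{1-\lambda},\qquad \beta=\frac p{p+m}.
\]
Then $\gamma(p,E)=p/m$, $0\le\varphi<1$, and
\begin{equation}\label{eq:phi}
\varphi^2E^2/Q=\lambda(E-p).
\end{equation}

\subsection{Codebook Generation}
Scale a lattice $\Lambda\subset\mathbb R^\ell$ so that a uniform point of its Voronoi cell $\calV$ has power $\lambda p$. A frame consists of $B$ blocks of length $\ell$. In this appendix the subscript $j\in[B]$ refers to a block.

The code extends over many frames. Encoder $k\in\calA$ is \emph{active} in a fraction $(P_k-u_k)/p$ of them, and exactly one encoder is active in each frame. Generate independently:
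\begin{itemize}
\item for each common message and each block, a vector $G_j\sim\calN(0,(T-E)I_\ell)$;
\item for each private message and each block in which its encoder is active, a vector $U_j$ uniform on $\calV$;
\item for each block, a dither $D_j$ uniform on $\calV$.
\end{itemize}
The codebooks and dithers are known to all terminals and will be fixed at the end.

\subsection{Encoding}
Within a frame, start from $X_0^{\mathrm c}=X_0^{\mathrm p}=S_0=0$. All encoders compute
\[
X_j^{\mathrm c}=\varphi\Big(\frac EQS_{j-1}-X_{j-1}^{\mathrm c}\Big).
\]
The active encoder applies the lattice precoding of \cite{esz}:
\[
\Theta_j=X_j^{\mathrm c}-\varphi X_{j-1}^{\mathrm p},\qquad
F_j=[U_j-\beta\Theta_j-D_j]\bmod\Lambda,\qquad
X_j^{\mathrm p}=F_j-\varphi X_{j-1}^{\mathrm p}.
\]
Only states of earlier blocks are used. Encoder $k$ sends $w_k(G_j+X_j^{\mathrm c})$, where $w_k=\sqrt{u_k}/\sum_l\sqrt{u_l}$, and adds $X_j^{\mathrm p}$ if it is active. If $u=0$, then $G_j=X_j^{\mathrm c}=0$ and the first term is omitted.

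The sum of the inputs is $G_j+X_j$, where
\begin{equation}\label{eq:rec}
X_j=X_j^{\mathrm c}+X_j^{\mathrm p}=F_j+\Theta_j,\qquad \Theta_j=\varphi\Big(\frac EQS_{j-1}-X_{j-1}\Big).
\end{equation}
Condition on the states, noises, codewords and earlier dithers. The fresh dither then makes $F_j$ uniform on $\calV$. So the vectors $F_j$ are i.i.d.\ with mean zero and power $\lambda p$, and they are jointly independent of the states, noises and codewords.

Consequently $X_j^{\mathrm p}$ has power at most $\lambda p/(1-\varphi^2)=p$. By \eqref{eq:phi}, $X_j^{\mathrm c}$ has power at most $E-p$. The vectors $G_j,X_j^{\mathrm c},X_j^{\mathrm p}$ are independent, so the average power of Encoder $k$ is at most
\[
w_k^2(T-p)+\frac{P_k-u_k}{p}\,p=P_k.
\]

\subsection{Decoding}
Each frame is one use of a memoryless channel with inputs $(G^B,U^B)$ and output $(Y^B,D^B)$. The receiver decodes successively.

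First, $Y^B-G^B$ is independent of $G^B$ and has power at most $E+Q+N$. Linear estimation of $G^B$ and the maximum entropy bound give
\begin{equation}\label{eq:common}
\frac{I(G^B;Y^B)}{B\ell}\ge\Cg\Big(\frac{T-E}{E+Q+N}\Big).
\end{equation}
The receiver decodes $M_0$ and subtracts its codeword, which leaves $Y_j'=X_j+S_j+W_j$.

Next it filters backward in each frame:
\[
\tilde Y_B=Y_B',\qquad \tilde Y_j=\lambda Y_j'-\varphi\tilde Y_{j+1}\quad(j<B).
\]
We have $\lambda+\varphi^2=1$, and \eqref{eq:phi} gives $\lambda-\varphi^2E/Q=\lambda p/E$. Backward induction with \eqref{eq:rec} thus shows that $\tilde Y_j=X_j+Z_j$, where $Z_B=S_B+W_B$ and
\begin{equation}\label{eq:noise}
Z_j=\lambda\Big(\frac pES_j+W_j\Big)-\varphi(F_{j+1}+Z_{j+1}).
\end{equation}
The noise $Z_j$ involves only $S_i,W_i$ with $i\ge j$ and $F_i$ with $i>j$. Its power $z_j$ therefore satisfies
\[
z_j=\lambda^2\Big(N+\frac{Qp^2}{E^2}\Big)+\varphi^2(\lambda p+z_{j+1}).
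\]
By \eqref{eq:phi}, the fixed point of this recursion is
\[
\lambda\Big(N+\frac{Qp^2}{E^2}\Big)+\varphi^2p=\lambda m.
\]
Since $\varphi<1$, we have $z_j\to\lambda m$ geometrically as $B-j\to\infty$, at a rate that does not depend on $\Lambda$.

Finally the receiver forms
\begin{equation}\label{eq:mod}
[\beta\tilde Y_j+D_j]\bmod\Lambda=[U_j+\beta Z_j-(1-\beta)F_j]\bmod\Lambda
\end{equation}
and decodes each private message from the frames in which its encoder is active.

\subsection{Analysis}
\emph{Rates.} In \eqref{eq:mod}, the noise $\beta Z_j-(1-\beta)F_j$ is independent of the uniform input $U_j$. Its power $\beta^2z_j+(1-\beta)^2\lambda p$ tends to $\lambda pm/(p+m)$ as $B-j\to\infty$. Reduction modulo $\Lambda$ does not increase differential entropy, and $\mathrm{vol}(\calV)^{2/\ell}=\lambda p/\mathsf G(\Lambda)$. As the $U_j$ are independent, the maximum entropy bound yields
\begin{equation}\label{eq:private}
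\liminf_{B\to\infty}\frac{I(U^B;Y^B,D^B|G^B)}{B\ell}\ge\Cg\Big(\frac pm\Big)-\frac12\log\big(2\pi e\,\mathsf G(\Lambda)\big).
\end{equation}
Fix $\Lambda$ and $B$, and let the number of frames grow. By random coding with successive decoding, the ensemble error probability vanishes if the common rate, and the rate of each user during its active frames, are below the normalized mutual informations in \eqref{eq:common} and \eqref{eq:private}. The active fractions sum to one, so the private sum rate can approach $\Cg(p/m)$.

\emph{State information.} Given $M$ and the states of earlier blocks, $G^B$ and $X_j$ are known. With this knowledge and $Y^n$, for $j<B$ one can form
\[
Y_j'-X_j=S_j+W_j,\qquad
\tilde Y_{j+1}+\varphi X_j=\varphi\frac EQS_j+F_{j+1}+Z_{j+1}.
\]
The two noises are independent of each other and of $S_j$, and the power of the second tends to $\lambda(p+m)$. Hence the error power of the best linear estimate of $S_j$ tends to the number $d$ given by
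\begin{equation}\label{eq:d}
\frac Qd=1+\frac QN+\frac{E-p}{p+m}=\frac{E+Q+N}{N}\cdot\frac m{p+m}.
\end{equation}
Here we used \eqref{eq:phi} and $Em=NE+Qp$. Estimate $S_B$ by zero. The error power $d_B$, averaged over a frame, then tends to $d$ as $B\to\infty$.

\emph{A deterministic code.} Under the ensemble, frames with the same active encoder are i.i.d. The empirical transmit powers and squared estimation errors therefore converge in $L^1$ to their means. So do their conditional expectations given the codebooks and dithers. We may thus fix codebooks and dithers with vanishing error probability, powers at most $P_k+o(1)$, and average estimation error at most $d_B+o(1)$. Designing the code for powers $(1-\epsilon)P_k$ meets the constraints exactly, at a loss that vanishes with $\epsilon$.

For this code, the chain rule over blocks, the maximum entropy bound and Jensen's inequality give
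\[
h(S^n|Y^n,M)\le\frac n2\log\big(2\pi e(d_B+o(1))\big).
\]
By Fano's inequality,
\[
I(S^n;Y^n)\ge I(S^n;Y^n,M)-H(M|Y^n)\ge\frac n2\log\frac Q{d_B}-o(n).
\]
By \eqref{eq:d}, $\frac12\log(Q/d)=\Cg((E+Q)/N)-\Cg(p/m)$. Letting $B\to\infty$, $2\pi e\,\mathsf G(\Lambda)\to1$ and $\epsilon\to0$ gives equality in \eqref{eq:r0}--\eqref{eq:delta}. \hfill$\square$

\end{document}
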